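\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\fA}{\mathbf{A}}
\newcommand{\fG}{\mathbf{G}}
\newcommand{\fH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}

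\title{On stochastic Langevin equations with rough coefficients:\\
Gaussian bounds and the square-Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much continuity of the noise coefficient is needed for a stochastic Langevin
equation in divergence form to have a fundamental solution. In any dimension, if the coefficients
are bounded and measurable and the coefficient of the gradient noise is square-Dini continuous in
the velocity, then the fundamental solution exists, is H\"older continuous and satisfies two-sided
Gaussian bounds, with a random constant that has a finite moment. The condition is sharp: for every
modulus of continuity that is not square-Dini, there is an equation with constant diffusion matrix
whose solution operator is singular and has no kernel. The proof uses neither stochastic flows nor
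duality. It applies to all homogeneous Kolmogorov-type SPDEs, including the uniformly parabolic ones.
\end{abstract}

\section{Introduction}\label{intro}

We study the kinetic Fokker-Planck equation with gradient noise
\begin{equation}\label{model}
 d_{\mathbf Y}u_t=\dv_v(a_t\nabla_vu_t)\,dt+\s^k_t\cdot\nabla_vu_t\,dW^k_t,\qquad
 \mathbf Y=\p_t+v\cdot\nabla_x .
\end{equation}
The position $x$ and the velocity $v$ range over $\R^n$, the $W^k$ are independent Brownian motions,
and $d_{\mathbf Y}u_t$ is short for $du_t+v\cdot\nabla_xu_t\,dt$. The coefficients are bounded
predictable functions of $(\omega,t,x,v)$, and $a-\frac12\s\s^*$ is uniformly positive. Up to lower
order terms, which are included in Section \ref{results}, \eqref{model} is the filtering equation of
a partially observed Langevin particle. The diffusion reaches $x$ only through the drift, so
H\"ormander's condition holds only in its weak form.

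When $\s=0$, no regularity of $a$ is needed to have a fundamental solution with Gaussian bounds. For
uniformly parabolic equations this goes back to Nash \cite{Nash}, Moser \cite{Moser} and Aronson
\cite{Aronson}. For kinetic equations we refer to Lanconelli and Pascucci \cite{LP}, Golse, Imbert,
Mouhot and Vasseur \cite{GIMV}, Anceschi and Rebucci \cite{AR}, Auscher, Imbert and Niebel
\cite{AIN}, and Dietert and Niebel \cite{DN}.

Much less is known when $\s\neq0$. Pascucci and Pesce constructed the fundamental solution and proved
two-sided bounds for uniformly parabolic SPDEs \cite{PP1}, for the stochastic Langevin equation with
$n=1$ \cite{PP2}, and for equations with one position and several velocity variables \cite{PP3}. They
remove the noise by an It\^o-Wentzell transform, and for this they assume that $\s$ is of class
$C^{3+\alpha}$ with derivatives that decay at infinity. Zhang and Zhang \cite{ZZ} solved the Cauchy
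problem for stochastic kinetic equations with H\"older coefficients in anisotropic Besov spaces. For
uniformly parabolic SPDEs with measurable $a$, Dareiotis and Gerencs\'er \cite{DG} proved local
boundedness and a weak Harnack inequality, and Agresti, Sauerbrey and Veraar \cite{ASV} proved
H\"older continuity when $\s\in C^{3+\alpha}$.

The aim of this paper is to find the stochastic counterpart of Aronson's theorem. It turns out that,
unlike $a$, the coefficient $\s$ cannot be merely measurable, or even merely continuous. If $\eta$ is
its modulus of continuity {\it in the variable $v$}, the exact condition is
\begin{equation}\label{dini}
 \int_0^1\eta(r)^2\,\frac{dr}{r}<\infty .
\end{equation}
Under \eqref{dini}, in any dimension and with no other regularity or decay assumption, the
fundamental solution exists, is H\"older continuous and has Gaussian bounds from above and below
(Theorem \ref{t1}). For every modulus that violates \eqref{dini}, there is an equation with $a=I$
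that has no fundamental solution (Theorem \ref{t2}). To our knowledge, both statements are new also
for uniformly parabolic SPDEs.

Our method is based on energy and entropy estimates for the SPDE itself. There are two main
obstacles:
\begin{itemize}
\item[i)] there is no stochastic flow, so one cannot argue for fixed $\omega$. The constants in the
pointwise estimates are unbounded random variables, and a Gaussian lower bound requires their tails
at the right order (see Section \ref{sub1}). We obtain these tails by integrating $\log u$ against a
moving probability density. The resulting martingale is absorbed by the quadratic term in the
equation for $\log u$, and the cost of starting from a rough density is just its entropy;
\item[ii)] the classical proofs of Aronson's bounds use conservation of mass or the adjoint equation.
Here mass is not conserved, and the coefficients are not adapted to the backward filtration. We
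estimate the mass and the profile of the solution together, one dyadic scale at a time. This is the
only point where \eqref{dini} is needed (see Section \ref{sub2}).
\end{itemize}

Several ingredients come from earlier work. The supremum estimate is a Moser iteration in which, as
in \cite{PaPo}, integrability is gained through the kernel of the equation with constant
coefficients. Averages of $\log u$, and the idea that two positive solutions overlap, are due to Nash
\cite{Nash}; see \cite{NS} for moving Gaussian averages and \cite{GI}, \cite{DN} for kinetic
equations. The exponential martingale bound for $\log u$ appears in \cite{DG}, and exponential weights
are used as in \cite{Davies}. Condition \eqref{dini} has the same form as the sharp condition for the
absolute continuity of elliptic measure \cite{CFK}, \cite{FJK}; see also \cite{FK} for singular
transition probabilities of non-divergence form operators.

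Section \ref{results} contains the assumptions and the two main theorems. In Section \ref{energy} we
remove the drift and collect the energy estimates. Section \ref{point} is devoted to pointwise
estimates, which hold for measurable $\s$. In Section \ref{constr} we construct and estimate the
fundamental solution, and in Section \ref{final} we conclude the proofs of the main theorems.

\subsection{Constant coefficients and the size of the random constant}\label{sub1}
The simplest example shows what kind of bound can be expected. Let $n=1$ and $a=\s=1$. By the It\^o
formula, the fundamental solution of \eqref{model} with pole at the origin is
\[
 \bG(t,x,v)=g_t\Big(x+\int_0^tW_r\,dr,\ v+W_t\Big),\qquad
 g_t(x,v)=\frac{\sqrt3}{\pi t^2}\exp\Big(-\frac{v^2}{2t}-\frac{6}{t^3}\Big(x-\frac{tv}2\Big)^2\Big).
\]
We compare $\bG(t,\cdot)$ with the deterministic kernels
$\Gamma_\mu(t,x,v)=t^{-2}\exp(-\frac1\mu(\frac{x^2}{t^3}+\frac{v^2}t))$, in the form
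$M^{-1}\Gamma_{1/\mu}\le\bG\le M\Gamma_\mu$.

Since $g_t$ is the density of $(\int_0^tW_rdr,W_t)$, the random variable
$\frac{\pi t^2}{\sqrt3}\bG(t,0,0)$ is uniformly distributed on $(0,1)$. Hence, in the lower bound,
$M$ can only have moments of small order. In the upper bound we have
$M\ge\frac{\sqrt3}{\pi}\exp(W_t^2/(\mu t))$, so a moment of order $q$ requires $\mu>2q$. Lastly,
$t^2\bG(t,0,0)\le\exp(-W_t^2/(2t))$. By the law of the iterated logarithm, a lower bound valid for
all small $t$ simultaneously must lose a power of $\log\frac1t$. Theorem \ref{t1} has exactly these
three features.

\subsection{Total mass and the square-Dini condition}\label{sub2}
The following heuristic explains \eqref{dini}. The mass $m_t=\int u_t$ of a positive solution of
\eqref{model} satisfies
\[
 dm_t=\Big(\int\s^k_t\cdot\nabla_vu_t\Big)dW^k_t .
\]
If $u$ starts from a point mass, then at time $t$ it is spread over a distance $\sqrt t$ in the
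variable $v$. The integral above does not change if we subtract from $\s$ a function independent of
$v$, so its size should be $m_t\,\eta(\sqrt t)/\sqrt t$. Thus $m$ behaves like an exponential
martingale with bracket $\int_0^t\eta(\sqrt r)^2\frac{dr}r$. As in Kakutani's dichotomy
\cite{Kakutani}, the mass survives if this integral converges, and otherwise it can vanish
instantaneously. In the second case the solution depends on the initial datum through a singular
random measure.

\section{Assumptions and main results}\label{results}
The proofs are the same for all homogeneous Kolmogorov operators, so we work in that setting. Let
$\kappa\ge0$. We write the points of $\R^N$ as $z=(x_\kappa,\dots,x_1,v)$, with $x_j\in\R^{n_j}$ and
$v=x_0\in\R^{n}$, $n=n_0$. We set
\[
 Bz=(B_\kappa x_{\kappa-1},\dots,B_1x_0,0),\qquad \D_rz=(r^{2\kappa+1}x_\kappa,\dots,r^3x_1,rv),
 \qquad Q=\sum_{j=0}^\kappa(2j+1)n_j,
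\]
where the $B_j:\R^{n_{j-1}}\to\R^{n_j}$ are surjective linear maps. The Langevin case is $\kappa=1$,
$B_1=I$, $Q=4n$. The uniformly parabolic case is $\kappa=0$, $B=0$.

Let $(\Omega,\F,P)$ carry a filtration $(\F_t)$ with the usual properties and at most countably many
independent $(\F_t)$-Brownian motions $W^k$. We consider the SPDE
\begin{equation}\label{spde}
 d_{\mathbf Y}u=\big(\dv_v(a\nabla_vu+bu)+\bar b\cdot\nabla_vu+cu\big)dt
 +\big(\s^k\cdot\nabla_vu+h^ku\big)dW^k,\qquad \mathbf Y=\p_t+\langle Bz,\nabla\rangle,
\end{equation}
on $[0,T]\times\R^N$. The coefficients are measurable with respect to the product of the predictable
and Borel $\s$-algebras, and $a$ need not be symmetric. We usually drop the index $k$, and norms in
$k$ are $\ell^2$-norms. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $\|\cdot\|_{L^q}$ for the
norm of $L^q(\Omega)$, and $\Bl_R$ for the Euclidean ball of radius $R$ centered at $0$. We set
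$\langle z\rangle=(1+|z|^2)^{1/2}$. Suprema and infima in space are essential ones.

Let $\WW_{s,T}$ be the space of continuous adapted $L^2(\R^N)$-valued processes such that
\[
 E\Big[\sup_{t\in[s,T]}\|u_t\|_2^2+\int_s^T\|\nabla_vu_t\|_2^2\,dt\Big]<\infty .
\]
We call $u$ {\it tempered} if $\langle z\rangle^{-m}u\in\WW_{s,T}$ for some $m\ge0$. A {\it solution}
on $[s,T]$ is a tempered process that satisfies \eqref{spde} in the sense of distributions in $z$.

\begin{assumption}[\bf Boundedness]\label{A1}
There are constants $\lambda\in(0,1]$ and $K\ge0$ such that $|a|\le\lambda^{-1}$,
$|\s|^2\le\lambda^{-1}$, $|b|,|\bar b|,|h|\le K$ and $|c|\le K^2$.
\end{assumption}

\begin{assumption}[\bf Coercivity]\label{A2}
$\langle a\xi,\xi\rangle-\frac12\sum_k|\s^k\cdot\xi|^2\ge\lambda|\xi|^2$ for all $\xi\in\R^n$.
\end{assumption}

Under these assumptions the Cauchy problem is well posed (Lemma \ref{wp}). We denote by
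$S_{t,s}\phi$ the value at time $t$ of the solution that equals $\phi$ at time $s$.

\begin{definition}\label{d1}
A fundamental solution of \eqref{spde} is a random field $\bG(t,z;s,\z)$, $0\le s<t\le T$,
$z,\z\in\R^N$, such that:
\begin{itemize}
\item[i)] for every $(s,\z)$ and $t_0\in(s,T)$, $\bG(\cdot,\cdot;s,\z)$ belongs to $\WW_{t_0,T}$ and
is a solution on $[t_0,T]$;
\item[ii)] for $s<t$, the map $\z\mapsto\bG(t,\cdot;s,\z)$ is bounded and continuous with values in
$L^2(\Omega\times\R^N)$, and
\[
 S_{t,s}\phi=\int_{\R^N}\bG(t,\cdot\,;s,\z)\phi(\z)\,d\z,\qquad \phi\in L^1(\R^N)\cap L^2(\R^N).
\]
\end{itemize}
\end{definition}
By ii), there is at most one fundamental solution, up to modifications. We state the condition on
$\s$ in a form that only involves $\dv_v\s$.

\begin{assumption}[\bf Square-Dini condition]\label{A3}
There is a non-decreasing $\eta:(0,\infty)\to[0,\infty)$ satisfying \eqref{dini} such that, for all
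$(\omega,t)$,
\begin{equation}\label{A3e}
 \Big|\int_{\R^N}\s_t\cdot\nabla_vf\,dz\Big|\le\eta(r)\int_{\R^N}\Big(|\nabla_vf|+\frac{|f|}r\Big)dz,
 \qquad r>0,\ f\in C_c^\infty(\R^N).
\end{equation}
\end{assumption}
By density, \eqref{A3e} extends to all $f$ such that $f,\nabla_vf\in L^1$.

\begin{remark}\label{r1}
Suppose that $|\s_t(x,v)-\s_t(x,v')|\le\eta(|v-v'|)$. Then \eqref{A3e} holds with $C\eta$ in place of
$\eta$, because the mollification $\s^{(r)}$ of $\s$ in $v$ at scale $r$ satisfies
$|\s-\s^{(r)}|\le\eta(r)$ and $|\dv_v\s^{(r)}|\le C\eta(r)/r$. No regularity in $(t,x)$ is involved.
Assumption \ref{A3} also holds, with $\eta(r)=Cr$, for any measurable $\s$ such that $\dv_v\s$ is
bounded, and in particular for divergence-free noise.
\end{remark}

For $\mu,t>0$ and $z\in\R^N$ let
\[
 \Gamma_\mu(t,z)=t^{-Q/2}\exp\big(-\mu^{-1}|\D_{1/\sqrt t}\,z|^2\big).
\]
Our main result is the following.

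\begin{theorem}\label{t1}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, the SPDE \eqref{spde} has a fundamental solution
$\bG$. There are positive constants $\alpha,\e,\mu,C$, depending only on $B,\lambda,K,\eta$ and $T$,
such that for every pole $(s,\z)\in[0,T)\times\R^N$:
\begin{itemize}
\item[i)] with probability one, $\bG(\cdot,\cdot;s,\z)$ is locally $\alpha$-H\"older continuous on
$(s,T]\times\R^N$. Moreover, $\int\bG(t,z;s,\z)\phi(z)dz\to\phi(\z)$ in $L^2(\Omega)$ as
$t\downarrow s$, for every bounded continuous $\phi$;
\item[ii)] for every $\tau\in(0,T-s]$ there is a random variable $M_\tau\ge1$ with
$E[M_\tau^\e]\le C$ such that, with probability one,
\begin{equation}\label{main}
 M_\tau^{-1}\,\Gamma_{1/\mu}\big(t-s,z-e^{(t-s)B}\z\big)\le\bG(t,z;s,\z)\le
 M_\tau\,\Gamma_\mu\big(t-s,z-e^{(t-s)B}\z\big)
\end{equation}
for all $z\in\R^N$ and $t\in[s+\frac\tau2,s+\tau]$;
\item[iii)] there is a random variable $M$ with $E[M^\e]\le C$ such that, with probability one,
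\eqref{main} holds for all $z\in\R^N$ and all $t\in(s,T]$, with
$M\big(1+\log_2\frac T{t-s}\big)^{2/\e}$ in place of $M_\tau$.
\end{itemize}
Moreover, for every $q<\infty$ the upper bound in ii) holds with $E[M_\tau^q]\le C$, if $\mu$ and $C$
are allowed to depend on $q$.
\end{theorem}

The second result shows that \eqref{dini} cannot be weakened, whatever $B$ is.

\begin{theorem}\label{t2}
Let $\eta:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\eta(r)/r$ non-increasing, and suppose
that \eqref{dini} fails. Then there is a deterministic function $\s=\s_t(v_1)$, smooth in $v_1$, with
$|\s|\le\frac12$ and $|\s_t(v_1)-\s_t(v_1')|\le\eta(|v_1-v_1'|)$, such that the equation
\begin{equation}\label{cex}
 d_{\mathbf Y}u=\Delta_vu\,dt+\s_t(v_1)\p_{v_1}u\,dW^1
\end{equation}
has the following property. For every $t\in(0,T]$ there is a random Radon measure $\pi_t$ on $\R^N$,
whose mean is Lebesgue measure and which is singular with probability one, such that
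\begin{equation}\label{pi}
 \int_{\R^N}S_{t,0}\phi\,dz=\int_{\R^N}\phi\,d\pi_t\quad P\text{-a.s.},\qquad \phi\in C_c(\R^N).
\end{equation}
In particular, $S_{t,0}$ has no integral kernel and \eqref{cex} has no fundamental solution.
\end{theorem}

\begin{remark}
Consider a signal $dX=Vdt$, $dV=\beta\,dt+\varsigma\,dW'+\vartheta\,dW''$ and an observation
$dO=h\,dt+dW''$, with coefficients depending on $(t,X,V,O)$. Under the reference measure $O$ is a
Brownian motion, and the Zakai equation reads
\[
 d_{\mathbf Y}u=\Big(\tfrac12\p_{v_iv_j}\big((\varsigma\varsigma^*+\vartheta\vartheta^*)_{ij}u\big)
 -\dv_v(\beta u)\Big)dt+\big(h^ku-\dv_v(\vartheta^ku)\big)dO^k .
\]
Theorem \ref{t1} applies to this equation if the coefficients are bounded and measurable,
$\varsigma\varsigma^*$ is uniformly positive, and $\varsigma,\vartheta$ are Lipschitz continuous in $v$.
\end{remark}

\begin{remark}
The papers \cite{PP1}, \cite{PP2}, \cite{PP3} deal with the non-divergence form and H\"older
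continuous $a$. The two forms differ by bounded lower order terms when $a$ is Lipschitz continuous in
$v$. Those papers center the Gaussians by means of the stochastic flow, which need not exist here.
They also bound the derivatives of $\bG$ pointwise, which is not possible for measurable $a$.
\end{remark}

\section{Change of coordinates and energy estimates}\label{energy}
In this section and the next one we only use Assumptions \ref{A1} and \ref{A2}. Unless otherwise
stated, $C$ denotes constants that depend only on $B$ and $\lambda$. For $t>T$ we set $a=I$ and all
the other coefficients equal to zero.

Given $(s,\z)$ and $r>0$, the {\it frame of center $(s,\z)$ and scale $r$} is the change of variables
\begin{equation}\label{frame}
 \hat u_t(y)=u_{s+r^2t}\big(e^{r^2tB}(\z+\D_ry)\big).
\end{equation}
Let $\mathbf e:\R^n\to\R^N$ be the map $v\mapsto(0,v)$, and set
\[
 A_t=e^{-tB}\mathbf e,\qquad \nabla_t=A_t^*\nabla_y,\qquad \dv_tF=\dv_y(A_tF),\qquad
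 \Delta_t=\dv_t\nabla_t .
\]
Since $e^{r^2tB}\D_r=\D_re^{tB}$, the frame turns $r\nabla_v$ into $\nabla_t$. Dropping the hats and
rescaling the Brownian motions and the filtration, \eqref{spde} becomes
\begin{equation}\label{eq}
 du=\big(\dv_t(a\nabla_tu+bu)+\bar b\cdot\nabla_tu+cu\big)dt+(\s\cdot\nabla_tu+hu)\,dW .
\end{equation}
The new coefficients satisfy Assumptions \ref{A1} and \ref{A2} with the same $\lambda$ and with $rK$
in place of $K$.

We keep $\lambda$ fixed, and say that an equation \eqref{eq}, or a solution of it, is {\it of class
$K$} if Assumptions \ref{A1} and \ref{A2} hold. We use the symbols $\WW$ and $S_{t,s}$ also for
\eqref{eq}. In a frame, time intervals $[s,s']$ are always contained in $[-4,4]$. The assumptions on
$[s,s']$ are preserved if $P$ is replaced by $P(\cdot\mid\Ev)$ with $\Ev\in\F_s$, so all our
estimates also hold conditionally on $\F_s$.

Let $\PP_{t,s}$ be the solution operator of $\p_t=\Delta_t$. It is the Fourier multiplier with symbol
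$e^{-\mathsf q_{t,s}(\xi)}$, where $\mathsf q_{t,s}(\xi)=\int_s^t|A_r^*\xi|^2dr$. The map
$r\mapsto A_r^*\xi$ is a polynomial of degree at most $\kappa$. It is not identically zero for
$\xi\ne0$, because the $B_j$ are surjective. By the equivalence of norms on polynomials,
\begin{equation}\label{symb}
 (t-s)|A_s^*\xi|^2+(t-s)^{2\kappa+1}|\xi|^2\le C\,\mathsf q_{t,s}(\xi),\qquad -4\le s<t\le4 .
\end{equation}
In particular, $\PP_{t,s}$ is the convolution with a non-degenerate centered Gaussian density.

\medskip
We use the It\^o formula in the following form. Let $u$ be tempered and
$du=(\dv_tF+f)dt+G\,dW$, where $\langle y\rangle^{-m}(F,f,G)$ is square integrable on
$\Omega\times[s,s']\times\R^N$ for some $m$. Let $\Phi\in C^2(\R)$ have bounded second derivative.
Let $\varphi=\varphi_t(y)$ be $\F_s$-measurable and $C^1$, with $\varphi$ and its first derivatives
rapidly decreasing in $y$, uniformly in $(\omega,t)$. Then
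\begin{equation}\label{ito}
\begin{split}
 d\int\Phi(u)\varphi=&\int\Big(\Phi(u)\p_t\varphi-F\cdot\nabla_t(\Phi'(u)\varphi)+\Phi'(u)f\varphi
 +\tfrac12\Phi''(u)|G|^2\varphi\Big)dt\\ &+\Big(\int\Phi'(u)G\varphi\Big)dW .
\end{split}
\end{equation}
One can take $\varphi=1$ if no weights are needed and $\Phi(0)=\Phi'(0)=0$. If the equation contains
a further term $-g\,dt$, with $g\ge0$ locally integrable, then \eqref{ito} holds with ``$\le$''
provided that $\Phi',\varphi\ge0$. The usual proof by mollification in $y$ (see \cite{Krylov} or
\cite{DG}) applies unchanged, because $\nabla_t$ commutes with convolutions; the mollified $g$ is
dropped before passing to the limit. The same proof shows that a process satisfying such an equation,
with $u_s,u,\nabla_tu,F,f,G$ square integrable, has a version in $\WW_{s,s'}$.

For \eqref{eq} we have $F=a\nabla_tu+bu$ and $G=\s\cdot\nabla_tu+hu$, and Assumption \ref{A2} gives
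\begin{equation}\label{coer}
 F\cdot\nabla_tu-\tfrac12|G|^2\ge\tfrac\lambda2|\nabla_tu|^2-C_0K^2u^2,\qquad C_0=C_0(\lambda).
\end{equation}

\begin{remark}\label{r2}
Two operations leave $a$ and $\s$ unchanged. First, if $u\ge0$ is a solution of class $K$ and
$\delta>0$, then so is $u+\delta$: it suffices to multiply $b,c,h$ by $u/(u+\delta)$. Second, if
$\psi=\psi(y)$ is $L$-Lipschitz, then $ue^\psi$ satisfies an equation of class $C(K+L)$. With
$l=\nabla_t\psi$, its lower order coefficients are $b-al$, $\bar b-a^*l$,
$c-l\cdot(b+\bar b-al)$ and $h-\s\cdot l$.
\end{remark}

\begin{lemma}\label{wp}
Consider an equation of class $K$ on $[s,s']$. If $\phi$ is $\F_s$-measurable and
$\langle y\rangle^{-m}\phi\in L^2(\Omega\times\R^N)$ for some $m\ge 0$, there is a unique solution $u$
with $u_s=\phi$. If $m=0$, then $u\in\WW_{s,s'}$ and
\begin{equation}\label{en}
 E\Big[\sup_{t\in[s,s']}\|u_t\|_2^2+\int_s^{s'}\|\nabla_tu_t\|_2^2\,dt\ \Big|\ \F_s\Big]
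 \le Ce^{CK^2(s'-s)}\|\phi\|_2^2 .
\end{equation}
If a tempered process $f$ satisfies the same equation with an additional term $-g\,dt$, $g\ge0$, and
$f_s\le\phi$, then $f\le u$. In particular, $S_{t,s}$ preserves positivity.
\end{lemma}
\begin{proof}
By Remark \ref{r2}, with $e^\psi$ a power of $\langle y\rangle$, it is enough to work in
$\WW_{s,s'}$. By \eqref{ito} and \eqref{coer},
\begin{equation}\label{en0}
 d\|u\|_2^2\le\big(-\tfrac\lambda2\|\nabla_tu\|_2^2+CK^2\|u\|_2^2\big)dt+2\Big(\int uG\Big)dW .
\end{equation}
The Gronwall and Burkholder inequalities give \eqref{en}, and hence uniqueness. For existence, we add
$\delta\Delta_yu\,dt$ to the equation, solve it by the variational theory \cite{KR}, and take a weak
limit as $\delta\to0$; estimate \eqref{en} is uniform in $\delta$. Finally, approximating $(r^+)^2$
by $C^2$ functions, we get \eqref{en0} for $(f-u)^+$, and therefore $(f-u)^+=0$.
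\end{proof}

The next lemma transfers upper bounds from solutions to their weighted powers.

\begin{lemma}\label{pow}
Let $u\ge0$ be a solution of class $K$ on $[s,s']$, let $\beta\ge1$ or $\beta<0$, and let $\psi$ be
$L$-Lipschitz. There are non-negative solutions $u^j\in\WW_{s,s'}$ of class
$C((1+|\beta|)K+L+1)$ such that, with probability one,
\[
 u_t^\beta e^\psi\le\liminf_{j\to\infty}u^j_t\quad\text{for all }t\in[s,s'],\qquad
 \limsup_{j\to\infty}\|u^j_s\|_2\le\|u_s^\beta e^\psi\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\psi_j=\psi\wedge(j-|y|)$ and let $\delta_j\downarrow0$. If $\beta\ge1$, we choose $\delta_j$ so
that $\delta_j^\beta\|e^{\psi_j}\|_2\to0$. If $\beta<0$ or $\beta=1$, set $\Phi_j(r)=r^\beta$. If
$\beta>1$, define $\Phi_j$ by
\[
 \Phi_j(0)=\Phi_j'(0)=0,\qquad \Phi_j''(r)=\beta(\beta-1)r^{\beta-2}\big(1\wedge(2-r/j)^+\big).
\]
In the latter case $r\Phi_j''\le(\beta-1)\Phi_j'$ and, after integration, $r\Phi_j'\le\beta\Phi_j$.
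So in all cases $\Phi_j\le r^\beta$ is convex, has bounded first and second derivatives on
$[\delta_j,\infty)$, and satisfies $r|\Phi_j'|\le|\beta|\Phi_j$ and
$r^2\Phi_j''\le(1+|\beta|)^2\Phi_j$.

The process $\bar u=u+\delta_j$ is a solution of class $K$. By \eqref{ito}, $f=\Phi_j(\bar u)$
satisfies
\[
 df=\big(\dv_t(a\nabla_tf+\vartheta bf)+\bar b\cdot\nabla_tf+(\vartheta c+C_0K^2\vartheta')f-g\big)dt
 +(\s\cdot\nabla_tf+\vartheta hf)\,dW,
\]
where $b,c,h,F,G$ refer to $\bar u$, $\vartheta=\bar u\Phi_j'(\bar u)/f$,
$\vartheta'=\bar u^2\Phi_j''(\bar u)/f$ and
\[
 g=\Phi_j''(\bar u)\big(F\cdot\nabla_t\bar u-\tfrac12|G|^2+C_0K^2\bar u^2\big)\ge0 .
\]
By Remark \ref{r2}, $fe^{\psi_j}\in\WW_{s,s'}$ satisfies an equation of the stated class, with the
additional term $-ge^{\psi_j}dt$. Let $u^j$ solve that equation without the additional term and with
the same initial datum. Then $fe^{\psi_j}\le u^j$ by Lemma \ref{wp}, and
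$fe^{\psi_j}\to u^\beta e^\psi$ pointwise. The bound on $\|u^j_s\|_2$ is obvious for $\beta<0$, and
follows from Minkowski's inequality in $L^{2\beta}$ for $\beta\ge1$.
\end{proof}

By Lemma \ref{pow}, \eqref{en} and Fatou's lemma, if $u\ge0$ is of class $K$, $p\ge2$ and $\psi$ is
$L$-Lipschitz, then
\begin{equation}\label{Lp}
 E\Big[\sup_{t\in[s,s']}\int u_t^pe^\psi\ \Big|\ \F_s\Big]\le Ce^{C(p^2K^2+L^2)(s'-s)}\int u_s^pe^\psi .
\end{equation}
We shall measure the decay of a function by $\|f\|_{\exp}:=\sup_y|f(y)|e^{|y|}$.

\begin{lemma}\label{grad}
Let $q\ge2$ and let $u\ge0$ be a solution of class $K$ on $[s,s']$ with
$\|u_s\|_{\exp}\in L^q(\Omega)$. Then $ue^{|y|/4}\in\WW_{s,s'}$ and, with $C$ depending also on $K$
and $q$,
\[
 E\Big[\Big(\int_s^{s'}\big(\|\nabla_tu_t\|_1+\|u_t\|_1\big)^2dt\Big)^{q/2}\Big]
 \le C\,E\big[\|u_s\|_{\exp}^q\big].
\]
\end{lemma}
\begin{proof}
Let $f=ue^{|y|/4}$. The equation for $f$ in Remark \ref{r2} has a solution in $\WW_{s,s'}$ with datum
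$f_s$. Multiplied by $e^{-|y|/4}$, this solution equals $u$ by uniqueness, so $f\in\WW_{s,s'}$. Set
$X=\sup_t\|f_t\|_2^2$ and $Y=\int_s^{s'}\|\nabla_tf\|_2^2dt$. Since
$\|f_t\|_2\le C\|u_te^{|y|/2}\|_q$, \eqref{Lp} gives $E[X^{q/2}]\le CE[\|u_s\|_{\exp}^q]$. By
\eqref{en0}, $Y\le CX+C|\mathsf M_{s'}|$, where $\mathsf M$ is a martingale with bracket at most
$CX(X+Y)$. After localization, the Burkholder and Young inequalities give
$E[Y^{q/2}]\le CE[X^{q/2}]$. It remains to note that
$\|\nabla_tu\|_1+\|u\|_1\le C(\|\nabla_tf\|_2+\|f\|_2)$.
\end{proof}

\section{Pointwise estimates for SPDEs with measurable coefficients}\label{point}

\subsection{Supremum estimate}
\begin{proposition}\label{sup}
There is $\theta\in(0,1)$, depending only on $B$, with the following property. Let $u\ge0$ be a
solution of class $K$ on $[s,s']$, let $p\ge2$ or $p<0$, and let $\psi$ be $L$-Lipschitz. Then
\[
 E\Big[\Big(\sup_{t\in[s+\frac14,s']}\ \sup_{y\in\R^N}u_t^pe^\psi\Big)^\theta\ \Big|\ \F_s\Big]
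 \le Ce^{C(1+p^2)K^2+CL^2}\Big(\int u_s^pe^\psi\Big)^\theta .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{pow} we may assume that $p=2$, $\psi=0$ and $u\in\WW_{s,s'}$.

{\it Step 1.} Let $\gamma=\frac1{4\kappa+2}$ and choose $\chi\in(1,2]$ such that the Sobolev space
$H^\gamma(\R^N)$ embeds in $L^{2\chi}(\R^N)$. We claim that, on any interval $[s,s']$ of length $\tau$,
\begin{equation}\label{gain}
 E\big[\|u_{s'}\|_{2\chi}^2\mid\F_s\big]\le C\tau^{-1/2}e^{CK^2\tau}\|u_s\|_2^2 .
\end{equation}
With $\tilde F=(a-I)\nabla_tu+bu$ and $f=\bar b\cdot\nabla_tu+cu$ we have
\[
 u_t=\PP_{t,s}u_s+\int_s^t\PP_{t,r}(\dv_r\tilde F_r+f_r)\,dr+\int_s^t\PP_{t,r}G_r\,dW_r .
\]
By \eqref{symb}, the norms of $\PP_{t,r}$ and $\PP_{t,r}\dv_r$ from $L^2$ to $H^\gamma$ are at most
$C(t-r)^{-1/4}$ and $C(t-r)^{-3/4}$, respectively. Young's inequality in time and the It\^o isometry
give
\[
 E\int_s^{s'}\|u_t\|_{H^\gamma}^2dt\le C\tau^{1/2}E\Big[\|u_s\|_2^2+
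 \int_s^{s'}\big(\|\tilde F\|_2^2+\tau\|f\|_2^2+\|G\|_2^2\big)dt\Big].
\]
By \eqref{en}, the right-hand side is at most $C\tau^{1/2}e^{CK^2\tau}E\|u_s\|_2^2$. On the other
hand, \eqref{Lp} and the conditional Jensen inequality give
$E\|u_{s'}\|_{2\chi}^2\le Ce^{CK^2\tau}E\|u_t\|_{2\chi}^2$ for every $t\in[s,s']$. Averaging in $t$
we get \eqref{gain}.

{\it Step 2.} Let $p_j=2\chi^j$ and $\tau_j=4^{-j-1}$ for $j\ge0$. Let $\Pi_j$ be the set of pairs
$(r,r')\in[s,s']^2$ such that $r\in s+\tau_j\mathbb Z$, $r'\in s+\tau_{j+1}\mathbb Z$ and
$\tau_j/2\le r'-r\le32\tau_j$. It has at most $C4^j$ elements. Set
\[
 \Theta_j=\max_{(r,r')\in\Pi_j}\frac{\|u_{r'}\|_{p_{j+1}}^{p_j}}{\|u_r\|_{p_j}^{p_j}},
\]
where a ratio is read as $0$ if its denominator is $0$ or $\infty$. (If the denominator vanishes, so
does the numerator.) We apply \eqref{gain} and Lemma \ref{pow} with $\beta=\chi^j$ on each $[r,r']$.
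Since $p_j^2\tau_j\le1$, we get $E[\Theta_j\mid\F_s]\le C8^je^{CK^2}$.

Given $t\in[s+\frac14,s']$, let $t_0=s$ and, for $j\ge1$, let $t_j$ be the largest point of
$s+\tau_j\mathbb Z$ that does not exceed $t-\tau_j$. Then $(t_j,t_{j+1})\in\Pi_j$ and
$u_{t_j}\to u_t$ in $L^2$. Hence
\[
 \|u_t\|_\infty\le\liminf_{j\to\infty}\|u_{t_j}\|_{p_j}\le\|u_s\|_2\prod_{j\ge0}(1\vee\Theta_j)^{1/p_j},
\]
and the right-hand side does not depend on $t$. For $\theta=1-1/\chi$ we have
$\sum_j2\theta/p_j=1$, so H\"older's inequality concludes the proof.
\end{proof}

\subsection{Propagation of positivity}
\begin{proposition}\label{pos}
Let $u\ge0$ be a solution of class $K$ on $[s,s']$ and let $R\ge1$. Suppose that on an event
$\Ev\in\F_s$ of positive probability we have
\begin{equation}\label{hyp}
 \big|\{y\in\Bl_R: u_s(y)\ge1\}\big|\ge e^{-R^2}.
\end{equation}
Then, for a constant $C$ that depends only on $B,\lambda$ and $K$,
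\[
 P\Big(\inf_{[s+\frac12,s']\times\Bl_R}u<e^{-CR^2}\ \Big|\ \Ev\Big)\le e^{-R^2}.
\]
\end{proposition}
\begin{proof}
In this proof the constants may depend on $K$. We can assume that $\Ev=\Omega$. Let $s_i=s+i/12$ for
$i=1,2,3$. Fix $\delta\in(0,1)$ and set $\bar u=u+\delta$ and $w=\log\bar u$. No constant below
depends on $\delta$. Denoting again by $b,c,h$ the coefficients of the equation for $\bar u$, we have
\begin{equation}\label{logeq}
 dw=(\dv_t\fA+\fH)\,dt+\fG\,dW,\qquad \fA=a\nabla_tw+b,\qquad \fG=\s\cdot\nabla_tw+h,
\end{equation}
where $\fH=\fA\cdot\nabla_tw-\frac12|\fG|^2+\bar b\cdot\nabla_tw+c$. By \eqref{coer} there is
$\e\in(0,1)$, depending only on $\lambda$, such that
\begin{equation}\label{H}
 \fH\ge\e\big(|\nabla_tw|^2+|\fA|^2+|\fG|^2\big)-C .
\end{equation}

{\it Step 1: moving averages.} Let $\nu_t$, $t\in[r,r']$, be positive probability densities that are
admissible test functions in \eqref{ito}. Assume that $\p_t\nu_t+\dv_t\mathsf j_t=0$ for a rapidly
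decreasing field $\mathsf j$, and that
\[
 \int_r^{r'}\!\!\int\frac{|\mathsf j_t|^2+|\nabla_t\nu_t|^2}{\nu_t}\,dy\,dt\le\Lambda
\]
for a constant $\Lambda$, which we call the cost of the path. We have
\[
 d\int w\nu=\int\big(\nabla_tw\cdot\mathsf j-\fA\cdot\nabla_t\nu+\fH\nu\big)dt+d\mathsf M,\qquad
 d\langle\mathsf M\rangle\le\Big(\int|\fG|^2\nu\Big)dt,
\]
for a martingale $\mathsf M$ with $\mathsf M_r=0$. By \eqref{H} and Young's inequality,
\[
 \int w_{r'}\nu_{r'}-\int w_r\nu_r\ge\mathsf M_{r'}+\e\langle\mathsf M\rangle_{r'}-C(1+\Lambda).
\]
Since $\exp(-\e\mathsf M-\frac{\e^2}2\langle\mathsf M\rangle)$ is a supermartingale, we obtain
\begin{equation}\label{move}
 E\Big[\exp\Big(\e\int w_r\nu_r-\e\int w_{r'}\nu_{r'}\Big)\ \Big|\ \F_r\Big]\le e^{C(1+\Lambda)} .
\end{equation}

{\it Step 2: from a set to a Gaussian.} We prove that
\begin{equation}\label{Gb}
 E\big[\exp\big(-\e(\PP_{s_3,s_2}w_{s_2})(y_0)\big)\big]\le e^{CR^2},\qquad y_0\in\Bl_R .
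\end{equation}
Let $\nu_s$ be the uniform density on the set in \eqref{hyp}, so that $\int w_s\nu_s\ge0$. On
$(s,s_1]$ we take $\nu_t=\PP_{t,s}\nu_s$ and $\mathsf j_t=-\nabla_t\nu_t$. Then
\[
 \frac d{dt}\int\nu_t\log\nu_t=-\int\frac{|\nabla_t\nu_t|^2}{\nu_t},\qquad
 -C-\int|y|^2\nu_t\le\int\nu_t\log\nu_t\le\log\|\nu_t\|_\infty\le R^2 .
\]
Therefore this path has cost at most $CR^2$. We apply \eqref{move} on $[r,s_1]$ and let
$r\downarrow s$. By Fatou's lemma, \eqref{move} holds on $[s,s_1]$.

Next, on an auxiliary probability space, let $X$ have density $\nu_{s_1}$. Let $X'$ be independent of
$X$, with density equal to the kernel of $\PP_{s_3,s_2}$ centered at $y_0$. For $t\in[s_1,s_2]$ set
\[
 \mathcal C_t=\int_{s_1}^tA_rA_r^*\,dr,\qquad \mathcal T_t=\mathcal C_t\mathcal C_{s_2}^{-1},\qquad
 X_t=(I-\mathcal T_t)X+\mathcal T_tX',
\]
and let $\nu_t$ be the density of $X_t$. We have $\dot X_t=A_t\beta_t$ with
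$\beta_t=A_t^*\mathcal C_{s_2}^{-1}(X'-X)$. Hence $\p_t\nu_t+\dv_t\mathsf j_t=0$, where
$\mathsf j_t/\nu_t$ is the conditional mean of $\beta_t$ given $X_t$. By Jensen's inequality,
$\int|\mathsf j_t|^2/\nu_t\le CR^2$.

Moreover, $|(I-\mathcal T_t^*)\xi|^2+|\mathcal T_t^*\xi|^2\ge\frac12|\xi|^2$. So $\nu_t$ is the
convolution of a compactly supported probability measure with a Gaussian density whose covariance lies
between $C^{-1}I$ and $CI$. By convexity, $\int|\nabla_t\nu_t|^2/\nu_t\le C$. Thus the second path
also has cost at most $CR^2$. Since $\int w_{s_2}\nu_{s_2}=(\PP_{s_3,s_2}w_{s_2})(y_0)$, the two
applications of \eqref{move} give \eqref{Gb}.

{\it Step 3: from Gaussian averages to negative powers.} Let $\varphi=e^{-\langle y\rangle}$ and
$\bar w_t=\PP_{t,s_2}\bar w_{s_2}$. Here $\bar w_{s_2}$ is $\F_{s_2}$-measurable, smooth and uniformly
bounded with all its derivatives. Set $J=\bar w-w$ and $l=\nabla_t\log\varphi$. We apply \eqref{ito}
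to $\bar u^{-\e}$ with the test function $e^{\e\bar w}\varphi$, and integrate by parts the term that
contains $\p_t\bar w=\Delta_t\bar w$. We find that the drift of $\int e^{\e J}\varphi$ equals
\[
 \int e^{\e J}\varphi\,\Big((\e\nabla_tJ+l)\cdot\big(\e(\fA-\nabla_tw)-\e\nabla_tJ\big)-\e\fH
 +\frac{\e^2}2|\fG|^2\Big).
\]
The scalar product is at most $\frac14|l+\e(\fA-\nabla_tw)|^2$. By \eqref{H}, the expression in the
large parentheses is therefore at most
\[
 \tfrac12|l|^2+\e^2\big(|\fA|^2+|\nabla_tw|^2+|\fG|^2\big)-\e\fH\le C .
\]
Gronwall's lemma gives $E\int e^{\e J_{s_3}}\varphi\le CE\int e^{\e J_{s_2}}\varphi$. We take for
$\bar w_{s_2}$ a mollification of $w_{s_2}\wedge k$, remove the mollification and let $k\to\infty$.
This yields
\[
 E\int\exp\big(\e\PP_{s_3,s_2}w_{s_2}-\e w_{s_3}\big)\varphi\le C .
\]
By \eqref{Gb} and the Cauchy-Schwarz inequality,
\begin{equation}\label{neg}
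 E\int_{\Bl_R}\bar u_{s_3}^{-\e/2}\le e^{CR^2}.
\end{equation}

{\it Step 4: conclusion.} Condition \eqref{hyp} remains true if $R$ is increased, so \eqref{neg} holds
with $\ell R$ in place of $R$, for any $\ell\ge2$. Let $\psi=-R(|y|-R)^+$. For $|y|\ge\ell R$ we have
$\psi\le-\frac14(\ell R^2+|y|)$. Since $\bar u\ge\delta$, it follows that
\[
 E\int\bar u_{s_3}^{-\e/2}e^\psi\le e^{C\ell^2R^2}+C\delta^{-\e/2}e^{-\ell R^2/4}.
\]
We apply Proposition \ref{sup} to $\bar u$ on $[s_3,s']$, with $p=-\e/2$. Since $u<\delta$ implies
$\bar u<2\delta$, Markov's inequality gives
\[
 P\Big(\inf_{[s+\frac12,s']\times\Bl_R}u<\delta\Big)\le
 e^{CR^2}\Big(\delta^{\theta\e/2}e^{C\ell^2R^2}+e^{-\theta\ell R^2/4}\Big),
\]
with $C$ independent of $\ell$. We first choose $\ell$ large and then $\delta=e^{-C'R^2}$ with $C'$
large, both independently of $R$, so that the right-hand side is at most $e^{-R^2}$.
\end{proof}

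\subsection{H\"older continuity}
We measure oscillations in a weighted $L^p$-norm with very large $p$. Let
\[
 m=(2\kappa+2)(N+2),\qquad k=\frac{2(m+1)}\theta,\qquad \ell=Q+3k,\qquad
 \|f\|_*=\Big(\int|f|^p\nu\Big)^{1/p},
\]
where $\nu$ is the probability density proportional to $(1+|y|)^{-\ell}$.

\begin{lemma}\label{osc}
There are $\varrho\in(0,\frac12]$ and $p$, depending only on $B$ and $\lambda$, such that
$q:=\theta p/2>m$ and the following holds. Let $u$ be a solution of class $\frac1{2p}$ on $[-1,0]$
with $\|u_{-1}\|_*\le1$. Then there is an $\F_{-1}$-measurable $\gamma\in[-1,1]$ such that
\[
 E\big[\|u_{-\varrho^2}(\D_\varrho\,\cdot)-\gamma\|_*^q\mid\F_{-1}\big]\le\varrho^m,\qquad
 E\Big[\sup_{[-\frac12,0]\times\Bl_1}|u|^q\ \Big|\ \F_{-1}\Big]\le C .
\]
\end{lemma}
\begin{proof}
Let $\bar u_t=S_{t,-1}(1\vee|u_{-1}|)$, so that $|u|\le\bar u$, and set
\[
 M=1+\sup_{[-\frac12,0]\times\Bl_1}\bar u^p+\sup_{t\in[-1,0]}\int\bar u_t^p\nu .
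\]
By Proposition \ref{sup} and \eqref{Lp}, $E[M^\theta]\le C$ with $C$ {\it independent of $p$}. This
proves the second estimate.

After changing the sign of $u$ on an event of $\F_{-1}$, we may assume that the set
$H=\{y\in\Bl_1:u_{-1}(y)\ge0\}$ has measure at least $|\Bl_1|/2$. Let $\iota$ be the infimum of
$S_{t,-1}\one_H$ over $[-\frac12,0]\times\Bl_1$. Since $u_{-1}\ge\one_H-1\vee|u_{-1}|$, we have
\[
 \iota-M^{1/p}\le u_{-\varrho^2}\le M^{1/p}\qquad\text{on }\Bl_1 .
\]
Let $L=2k\log\frac1\varrho$, $p\ge L$ and $\gamma=L/p$. On the event
$\mathcal G=\{\iota\ge2\gamma,\ M\le2^p\}$ we get
\[
 |u_{-\varrho^2}-\gamma|^p\le(M^{1/p}-\gamma)^p\le M\Big(1-\frac L{2p}\Big)^p\le M\varrho^k
 \qquad\text{on }\Bl_1 .
\]
In any case, $|u-\gamma|^p\le e^L(1\vee\bar u)^p=\varrho^{-2k}(1\vee\bar u)^p$ on $\R^N$. Moreover,
$\varrho^{-Q}\nu(\D_\varrho^{-1}y)\le C\varrho^{3k}\nu(y)$ for $|y|\ge1$. Therefore
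\[
 \|u_{-\varrho^2}(\D_\varrho\,\cdot)-\gamma\|_*^p
 =\int|u_{-\varrho^2}(y)-\gamma|^p\varrho^{-Q}\nu(\D_\varrho^{-1}y)\,dy
 \le M\big(C\varrho^k+\varrho^{-2k}\one_{\mathcal G^c}\big).
\]
We raise this to the power $\theta/2$ and take expectations:
\[
 E\|u_{-\varrho^2}(\D_\varrho\,\cdot)-\gamma\|_*^q\le C\varrho^{m+1}+C\varrho^{-\theta k}P(\mathcal G^c)^{1/2}.
\]
Now fix $\varrho$ so that the first term is at most $\varrho^m/2$. By Proposition \ref{pos}, with
$K=1$ and $R$ large, and by the bound on $M$, we have $P(\mathcal G^c)\to0$ as $p\to\infty$, uniformly
in $u$. It suffices to take $p$ large.
\end{proof}

\begin{proposition}\label{hol}
There is $\alpha>0$, depending only on $B$ and $\lambda$, such that every solution of \eqref{spde} in
$\WW_{s,T}$ has a version that is locally $\alpha$-H\"older continuous on $(s,T]\times\R^N$ with
probability one.
\end{proposition}
\begin{proof}
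Let $\varrho,p,q$ be as in Lemma \ref{osc} and fix $t_1\in(s,T)$. By Proposition \ref{sup}, applied to
$S_{\cdot,s}|u_s|$ in a suitable frame, $\|u_{t_1}\|_p$ is finite almost surely. Restricting to the
events of $\F_{t_1}$ where it is bounded and using \eqref{Lp}, we may assume that
$E[\sup_{t\ge t_1}\|u_t\|_p^p]<\infty$.

Let $(t_0,z_0)$ range over a compact subset of $(t_1,T]\times\R^N$. From now on the constants may
depend on this set and on $u$. Fix $r_0\in(0,1]$ such that $r_0K\le\frac1{2p}$ and
$t_0-r_0^2\ge t_1$. Let $u^j$ be the expression of $u$ in the frame of center $(t_0,z_0)$ and scale
$r_0\varrho^j$. It is a solution of class $K_j=\varrho^j/(2p)$ on $[-1,0]$, and
$u^{j+1}_{-1}=u^j_{-\varrho^2}(\D_\varrho\,\cdot)$.

Constants are not solutions, so we first estimate $g_t=S_{t,-1}1$ in the $j$-th frame. We apply
Proposition \ref{sup} with the exponents $\pm1/K_j$ and $e^\psi=(1+|y|)^{-N-1}$. We obtain $X\ge1$
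such that $E[X^\theta\mid\F_{-1}]\le C$ and $g^{\pm1/K_j}\le X(1+|y|)^{N+1}$ for
$t\in[-\frac12,0]$. By convexity in the exponent, $x^{K_j}-1\le\varrho^jx^{1/(2p)}$ for $x\ge1$. Hence
\begin{equation}\label{g1}
 |g_t(y)-1|\le\varrho^j\big(X(1+|y|)^{N+1}\big)^{\frac1{2p}},\qquad t\in[-\tfrac12,0],\ y\in\R^N .
\end{equation}

We now define random constants $\gamma_j$, measurable at the initial time of the $j$-th frame. Let
$\gamma_0=0$. Given $\gamma_j$, set $o_j=\|u^j_{-1}-\gamma_j\|_*$ and write
$u^j=\gamma_jg+o_j\tilde u$, where $\tilde u$ is a solution with $\|\tilde u_{-1}\|_*\le1$. Let
$\gamma$ be given by Lemma \ref{osc} for $\tilde u$, and set $\gamma_{j+1}=\gamma_j+o_j\gamma$. By
Lemma \ref{osc} and \eqref{g1},
\[
 \|o_{j+1}\|_{L^q}\le\varrho^{m/q}\|o_j\|_{L^q}+C\varrho^j\|\gamma_j\|_{L^q},\qquad
 \|\gamma_{j+1}\|_{L^q}\le\|\gamma_j\|_{L^q}+\|o_j\|_{L^q}.
\]
The quantity $\|\gamma_j\|_{L^q}+(1-\varrho^{m/q})^{-1}\|o_j\|_{L^q}$ grows at most by the factor
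$1+C\varrho^j$ at step $j$, so it is bounded. Since $m<q$, the first inequality then gives
$E[o_j^q]\le C\varrho^{jm}$. Using again Lemma \ref{osc} and \eqref{g1}, we get
\[
 E\Big[\sup_{[-\frac12,0]\times\Bl_1}|u^j-\gamma_j|^q\Big]\le C\varrho^{jm}.
\]

In the original variables, $[-\frac12,0]\times\Bl_1$ corresponds to a set that contains
$[t_0-\delta,t_0]\times(z_0+\Bl_\delta)$, with $\delta=C^{-1}\varrho^{j(2\kappa+2)}$. By the choice of
$m$, the oscillation of $u$ on a Euclidean cube of small side $\delta$ therefore has $q$-th moment at
most $C\delta^{N+2}$, locally uniformly. For $\delta=2^{-i}$, consider the cubes of side $\delta$ with
vertices in $(T,0)+\frac\delta2\mathbb Z^{N+1}$. Only $O(\delta^{-N-1})$ of them lie in a given compact
set. By the Borel-Cantelli lemma, almost surely all the corresponding oscillations are at most
$\delta^{1/(2q)}$ for $i$ large. This proves the statement with $\alpha=\frac1{2q}$.
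\end{proof}

\section{Construction of the fundamental solution}\label{constr}
In this section Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. The constants depend on
$B,\lambda,K,\eta,T$, and on the exponent $q$ where one appears. They never depend on the pole
$(s,\z)$, which we now fix.

For $\rho>0$ we write $u^{(\rho)}=\rho^Q\hat u$, where $\hat u$ is given by \eqref{frame} with center
$(s,\z)$ and scale $\rho$. This normalization preserves the mass, and
\begin{equation}\label{scal}
 u^{(\rho)}_t(y)=\ell^Qu^{(\rho/\ell)}_{\ell^2t}(\D_\ell y),\qquad \ell>0 .
\end{equation}
In the frame of scale $\rho$ the equation is of class $\rho K$, and \eqref{A3e} reads
\begin{equation}\label{A3f}
 \Big|\int\s\cdot\nabla_tf\Big|\le\eta(r)\int\Big(|\nabla_tf|+\frac\rho r|f|\Big),\qquad r>0 .
\end{equation}
We set
\[
 \Xi(\rho)=\Big(\rho+\int_0^{2\rho}\eta(r)^2\frac{dr}r\Big)^{1/2},
\]
so that $\Xi(\rho)\to0$ as $\rho\to0$. We approximate the Dirac mass at $\z$ by the uniform probability
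density $\phi^r_\z$ on $\z+\D_r\Bl_1$.

\subsection{Bounds for the approximating solutions}
\begin{lemma}\label{app}
Let $q\ge2$, $0<r\le\rho\le\sqrt T$ and $u_t=S_{t,s}\phi^r_\z$. Then
\begin{equation}\label{appe}
 E\big[\|u^{(\rho)}_1\|_{\exp}^q\big]\le C,\qquad \Big\|\int u^{(\rho)}_1-1\Big\|_{L^q}\le C\,\Xi(\rho).
\end{equation}
\end{lemma}
\begin{proof}
For the indices $j\ge0$ such that $r_j:=2^jr\le\sqrt T$, set
\[
 U^j=u^{(r_j)},\qquad Z_j=\sup_{t\in[1,4]}\|U^j_t\|_{\exp},\qquad z_j=\|Z_j\|_{L^q},\qquad
 m_j=\int U^j_1,\qquad \delta_j=\eta(r_j)^2+r_j .
\]
Since $\eta$ is non-decreasing, $\sum_{i\le j}\delta_i\le C\,\Xi(r_j)^2\le C$.

{\it Step 1: the mass controls the profile.} We use Proposition \ref{sup} with $p=q/\theta$ and
$\psi=p|y|$. Since $U^0_0$ is the uniform density on $\Bl_1$, we get $z_0\le C$. By \eqref{scal},
$U^{j+1}_{1/4}$ has integral $m_j$ and is at most $2^QZ_je^{-2|y|}$. As $p\ge2$, this gives
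\[
 \int\big(U^{j+1}_{1/4}\big)^pe^{p|y|}\le(2^QZ_j)^{p-1}m_j .
\]
Hence, by Proposition \ref{sup} and the H\"older and Young inequalities,
\begin{equation}\label{rec1}
 z_{j+1}\le Cz_j^{1-1/p}\|m_j\|_{L^q}^{1/p}\le\tfrac12z_j+C\|m_j\|_{L^q}.
\end{equation}
Since $m_j\le CZ_j$, all the $z_j$ are finite.

{\it Step 2: the profile controls the mass.} By Lemma \ref{grad}, we can test the equation with the
constant $1$:
\[
 d\int U^i=\int\big(\bar b\cdot\nabla_tU^i+cU^i\big)dt+\Big(\int\big(\s\cdot\nabla_tU^i+hU^i\big)\Big)dW .
\]
Let $V_i^2=\int_1^4(\|\nabla_tU^i\|_1+\|U^i\|_1)^2dt$, so that $\|V_i\|_{L^q}\le Cz_i$ by Lemma
\ref{grad}. On the interval $[1,4]$, the drift has total variation at most $Cr_iV_i$. By \eqref{A3f},
the martingale part has bracket at most $C\delta_iV_i^2$. The same bounds hold for $U^0$ on $[0,1]$,
with $V_0$ replaced by a random variable whose $L^q$-norm is at most $C$.

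In the original time variable, these intervals with $i\le j$ form a partition of $[s,s+4r_j^2]$. The
Burkholder, Minkowski and Cauchy-Schwarz inequalities then give
\begin{equation}\label{rec2}
 \Big\|\int u_{s+\rho^2}-1\Big\|_{L^q}^2\le C\sum_{i\le j}\delta_i(1+z_i^2),\qquad r_j\le\rho\le2r_j .
\end{equation}

{\it Step 3.} Let $\bar z_j=\max_{i\le j}z_i$. From \eqref{rec1} and \eqref{rec2} with $\rho=r_j$ we get
$\bar z_{j+1}^2\le C+C\sum_{i\le j}\delta_i\bar z_i^2$. By the discrete Gronwall lemma, $z_j\le C$ for
all $j$. For $r_j\le\rho<2r_j$ we have $\|u^{(\rho)}_1\|_{\exp}\le2^QZ_j$ by \eqref{scal}. This and
\eqref{rec2} prove \eqref{appe}.
\end{proof}

\begin{lemma}\label{L1}
If $\phi\in L^2(\Omega\times\R^N)$ is $\F_s$-measurable and $0<t-s\le T$, then
\[
 E\|S_{t,s}\phi\|_1\le\big(1+C\,\Xi(\sqrt{t-s})\big)E\|\phi\|_1 .
\]
\end{lemma}
\begin{proof}
Since $|S_{t,s}\phi|\le S_{t,s}|\phi|$, we may assume that $\phi$ is non-negative and integrable. If
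$\phi$ is deterministic, then $\int\phi(\z)\phi^r_\z\,d\z\to\phi$ in $L^2$ as $r\to0$, and the claim
follows from \eqref{en}, \eqref{appe} and Fatou's lemma. It also holds under $P(\cdot\mid\Ev)$ for any
$\Ev\in\F_s$. So it holds when $\phi$ takes finitely many values in $L^1\cap L^2$, and the general
case follows by approximation.
\end{proof}

\subsection{Convergence}
\begin{proposition}\label{conv}
For every $t\in(s,s+T]$, $S_{t,s}\phi^r_\z$ converges as $r\to0$ in $L^1(\Omega\times\R^N)$ and in
$L^2(\Omega\times\R^N)$, uniformly in $\z$.
\end{proposition}
\begin{proof}
Fix $\e\in(0,1)$. Let $\rho_j=2^j\rho_0$ for $0\le j\le J$, where $J$ and then $\rho_0$ will be chosen
depending on $\e$ and $t$. For $r,r'\le\rho_0$ set
\[
 f=S_{\cdot,s}(\phi^r_\z-\phi^{r'}_\z),\qquad F_j=f^{(\rho_j)}_1,\qquad \alpha_j=E\|F_j\|_1 .
\]
By Lemma \ref{app} we have $E[\|F_j\|_{\exp}^2]\le C$, $E|\int F_j|\le C\,\Xi(\rho_J)$ and
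$\alpha_j\le C_1$ for some constant $C_1$.

Suppose that $j<J$ and $\alpha_j\ge\e$. By the Cauchy-Schwarz inequality,
$P(\|F_j\|_1\ge\e/2)\ge3\beta$ with $\beta=\e^2/C$. Take $L=L(\e)$ large and $\rho_J$ small. Then the
event
\[
 \Ev=\Big\{\|F_j\|_1\ge\frac\e2,\quad \Big|\int F_j\Big|\le\frac\e4,\quad \|F_j\|_{\exp}\le L\Big\}
\]
has probability at least $\beta$. On $\Ev$, both the positive and the negative part of $F_j$ satisfy
$\int F_j^\pm\ge\e/8$ and $F_j^\pm\le Le^{-|y|}$. Choose $R=R(\e)\ge2$ such that
\[
 (L+|\Bl_R|)e^{-R^2}+L\int_{|y|>R}e^{-|y|}dy<\frac\e8 .
\]
Then both functions $e^{R^2}F_j^\pm$ satisfy \eqref{hyp} on $\Ev$. We apply Proposition \ref{pos} in
the frame of scale $\rho_j$. With conditional probability at least $1-2e^{-R^2}\ge\frac12$ given
$\Ev$, both $S_{4,1}F_j^+$ and $S_{4,1}F_j^-$ are at least $e^{-CR^2}$ on $\Bl_R$. Hence
\[
 E\int S_{4,1}F_j^+\wedge S_{4,1}F_j^-\ge\delta
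\]
for some $\delta=\delta(\e)>0$. We now use the identity $|x-x'|=x+x'-2(x\wedge x')$ and Lemma
\ref{L1}. If $\rho_J$ is small enough, depending only on $\e$, we get
\[
 \alpha_{j+1}=E\|S_{4,1}F_j^+-S_{4,1}F_j^-\|_1\le(1+C\,\Xi(\rho_J))\alpha_j-2\delta\le\alpha_j-\delta .
\]

Choose $J>C_1/\delta$. Then choose $\rho_0$ so that $\rho_J$ meets the above requirements and
$\rho_J^2<t-s$. It follows that $\alpha_j<\e$ for some $j<J$. By Lemma \ref{L1},
$E\|f_t\|_1\le C\e$ for all $r,r'\le\rho_0$ and all $\z$. This proves the convergence in $L^1$. The
convergence in $L^2$ follows by interpolation, because \eqref{appe} gives a uniform bound in
$L^3(\Omega\times\R^N)$.
\end{proof}

By Proposition \ref{conv} and \eqref{en}, the limit
\begin{equation}\label{defG}
 \bG(\cdot,\cdot\,;s,\z):=\lim_{r\to0}S_{\cdot,s}\phi^r_\z
\end{equation}
exists in $\WW_{t_0,t_1}$ whenever $s<t_0<t_1$, and it is a non-negative solution. We denote it by
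$\bG$ in the rest of this section. By Fatou's lemma, \eqref{appe} holds for $\bG^{(\rho)}$, for every
$\rho\in(0,\sqrt T]$.

\subsection{Upper bound for the fundamental solution}
\begin{proposition}\label{up}
For every $q\ge2$ there is $\mu>0$ such that, for all $\rho\in(0,\sqrt T]$,
\[
 E\Big[\Big(\sup_{t\in[1,4]}\ \sup_{y\in\R^N}\bG^{(\rho)}_t(y)\,e^{|y|^2/\mu}\Big)^q\Big]\le C .
\]
\end{proposition}
\begin{proof}
Let $k\ge2$ be an integer. By \eqref{scal},
\[
 \bG^{(\rho)}_{1/k^2}(y)\le k^Q\|\bG_1^{(\rho/k)}\|_{\exp}\,e^{-k|y|}.
\]
We apply Proposition \ref{sup} on $[k^{-2},4]$ with $p=q/\theta$ and $\psi=pk|y|/2$. By \eqref{appe},
the random variable $X_k=\sup_{t\in[1,4]}\sup_y\bG^{(\rho)}_te^{k|y|/2}$ satisfies
$\|X_k\|_{L^q}\le e^{(C_2-1)k^2}$ for some constant $C_2>1$. So $X=\sum_{k\ge2}e^{-C_2k^2}X_k$ is
bounded in $L^q(\Omega)$, and
\[
 \bG^{(\rho)}_t(y)\le X\inf_{k\ge2}\exp\Big(C_2k^2-\frac{k|y|}2\Big)\le
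 X\exp\Big(4C_2-\frac{|y|^2}{16C_2}\Big).
\]
In the last step we took $k=2+\lfloor|y|/(4C_2)\rfloor$.
\end{proof}

\subsection{Lower bound for the fundamental solution}
The second estimate in \eqref{appe} shows that the mass is close to one with high probability, but it
gives no negative moment. To get one, we follow $\int\bG^p$ across the scales, with an exponent $p<1$
that tends to $1$ at the pole. The concavity of $r\mapsto r^p$ absorbs the noise as long as $1-p$ is at
least a multiple of $\eta^2$. Changing scale costs a factor $2^{Q(1-p)}$, and the product of these
factors converges by \eqref{dini}.

\begin{lemma}\label{mass}
For every $\rho\in(0,\sqrt T]$ there is a deterministic $p_0\in[\frac12,1)$ such that
\[
 E\Big[\Big(\int\big(\bG^{(\rho)}_1\big)^{p_0}\Big)^{-1/2}\Big]\le C .
\]
\end{lemma}
\begin{proof}
Fix $r_*>0$ such that $\eta(r_*)^2\le\lambda/100$. For $j\ge0$ set
\[
 \rho_j=2^{-j}\rho,\qquad U^j=\bG^{(\rho_j)},\qquad \eta_j=\eta(\rho_j\wedge r_*),\qquad
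 \delta_j=\frac{24}\lambda\eta_j^2+2^{-j-2},\qquad p_j=1-\delta_j .
\]
The sequence $\delta_j$ is decreasing, $\delta_0\le\frac12$, and $\sum_j\delta_j\le C$ by \eqref{dini}.

{\it Step 1: one scale.} We claim that, in the frame of scale $\rho_j$,
\begin{equation}\label{one}
 E\Big[\Big(\int(U^j_1)^{p_j}\Big)^{-1}\ \Big|\ \F_{1/4}\Big]\le
 e^{C\delta_j}\Big(\int(U^j_{1/4})^{p_j}\Big)^{-1}.
\end{equation}
Write $p=p_j$. Let $\bar u=U^j+\delta$ with $\delta>0$, and $\varphi=e^{-\langle y\rangle/k}$ with
$k\ge2^j$. Let $w=\log\bar u$, let $\fA,\fG$ be as in \eqref{logeq}, and set
\[
 Y_t=\int\bar u_t^p\varphi,\qquad \nu_t=\frac{\bar u_t^p\varphi}{Y_t},\qquad
 I_t=\int|\nabla_tw|^2\nu_t .
\]
By \eqref{ito}, $dY=Y(\beta\,dt+\gamma\,dW)$, where
\begin{align*}
 \beta&=p\int\Big(\delta_j\big(\fA\cdot\nabla_tw-\tfrac12|\fG|^2\big)+\bar b\cdot\nabla_tw+c
 -\fA\cdot\nabla_t\log\varphi\Big)\nu,\\
 \gamma&=p\int\fG\nu=\int\s\cdot\nabla_t\nu+\int\big(ph-\s\cdot\nabla_t\log\varphi\big)\nu .
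\end{align*}
The lower order coefficients and $\nabla_t\log\varphi$ are bounded by $C2^{-j}\le C\delta_j$. We use
\eqref{coer} for $\beta$, and \eqref{A3f} with $r=\rho_j\wedge r_*$ for $\gamma$. This gives
\[
 \beta\ge\frac\lambda4\delta_jI-C\delta_j(\sqrt I+1),\qquad
 |\gamma|^2\le\big(\eta_j\sqrt I+C\eta_j+C\delta_j\big)^2\le\frac\lambda8\delta_jI+C\delta_j .
\]
The drift of the bounded process $1/Y$ is $(|\gamma|^2-\beta)/Y$, which is therefore at most
$C\delta_j/Y$. So $E[Y_1^{-1}\mid\F_{1/4}]\le e^{C\delta_j}Y_{1/4}^{-1}$. Letting $\delta\to0$ and then
$k\to\infty$, we get \eqref{one} by Fatou's lemma.

{\it Step 2: all scales.} Set $m_j=\int U^j_1$, $N_j=\int(U^j_1)^{p_j}$ and
$Z_j=1\vee\|U^j_1\|_{\exp}$. By \eqref{one}, $N_{j+1}>0$ implies $N_j>0$ almost surely. By
\eqref{appe}, $m_j\to1$ in probability. Hence all the $N_j$ are almost surely positive. Let
$\Theta_j=N_j^{-1}\int(U^j_{1/4})^{p_j}$. By \eqref{one} and successive conditioning,
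$E[\prod_{j<J}\Theta_j]\le C$ for every $J$. By \eqref{scal},
\[
 N_j\Theta_j=2^{-Q\delta_j}\int(U^{j+1}_1)^{p_j}\ge2^{-Q\delta_j}Z_{j+1}^{-(\delta_j-\delta_{j+1})}N_{j+1}.
\]
We also have $m_J\le Z_J^{\delta_J}N_J$. Multiplying these inequalities, we find
\[
 \frac{m_J}{N_0}\le C\Big(\prod_{j<J}\Theta_j\Big)
 \Big(Z_J^{\delta_J}\prod_{j<J}Z_{j+1}^{\delta_j-\delta_{j+1}}\Big).
\]
The exponents in the last factor are positive and add up to $\delta_0<1$. By H\"older's inequality and
\eqref{appe}, that factor has expectation at most $C$. So $E[(m_J/N_0)^{1/2}]\le C$ by the
Cauchy-Schwarz inequality. We conclude by Fatou's lemma, letting $J\to\infty$.
\end{proof}

\begin{proposition}\label{low}
There are $\e,\mu>0$ such that, for all $\rho\in(0,\sqrt T]$,
\[
 E\Big[\Big(\inf_{t\in[2,4]}\ \inf_{y\in\R^N}\bG^{(\rho)}_t(y)\,e^{\mu|y|^2}\Big)^{-\e}\Big]\le C .
\]
\end{proposition}
\begin{proof}
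Let $U=\bG^{(\rho)}$ and $N_0=\int U_1^{p_0}$, with $p_0$ as in Lemma \ref{mass}. By Proposition
\ref{up}, $U_1\le Xe^{-|y|^2/C}$ for some $X\ge1$ with $E[X^2]\le C$. For an integer $R\ge1$, let
$\Ev_R$ be the event on which $e^{R^2}U_1$ satisfies \eqref{hyp}. Outside $\Ev_R$ we have
\[
 N_0\le Xe^{-R^2}+|\Bl_R|e^{-R^2/2}+X\int_{|y|>R}e^{-|y|^2/(2C)}dy\le CXe^{-R^2/C}.
\]
Lemma \ref{mass} gives $E[(X/N_0)^{1/4}]\le C$, and so $P(\Ev_R^c)\le Ce^{-R^2/C}$. On $\Ev_R$ we
apply Proposition \ref{pos} to $e^{R^2}U$, on the interval $[1,4]$. We get a constant $C_3$ such that
\[
 P\Big(\inf_{[2,4]\times\Bl_R}U<e^{-C_3R^2}\Big)\le Ce^{-R^2/C},\qquad R=1,2,\dots
\]
Let $R_*$ be the least positive integer such that none of these events occurs for $R\ge R_*$. Then
$P(R_*>R)\le Ce^{-R^2/C}$. For $t\in[2,4]$ and $y\in\R^N$ we have
\[
 U_t(y)\ge\exp\big(-C_3(R_*\vee(|y|+1))^2\big)\ge e^{-C_3(R_*^2+2)}\,e^{-2C_3|y|^2}.
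\]
The statement follows with $\mu=2C_3$ and $\e$ small.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{final}

\subsection{Proof of Theorem \ref{t1}}
Define $\bG$ by \eqref{defG}. We have already seen that it satisfies i) of Definition \ref{d1}. For
fixed $r$, the map $\z\mapsto S_{t,s}\phi^r_\z$ is bounded and continuous with values in
$L^2(\Omega\times\R^N)$. By Proposition \ref{conv}, the same is true of its uniform limit. For
$\phi\in L^1\cap L^2$ we have
\[
 S_{t,s}\phi=\lim_{r\to0}S_{t,s}\int\phi(\z)\phi^r_\z\,d\z=\lim_{r\to0}\int\phi(\z)S_{t,s}\phi^r_\z\,d\z
 =\int\bG(t,\cdot\,;s,\z)\phi(\z)\,d\z .
\]
So $\bG$ is a fundamental solution. Its H\"older continuity follows from Proposition \ref{hol}. If
$\phi$ is bounded and continuous and $t=s+\rho^2$, then
\[
 \int\bG(t,z;s,\z)\phi(z)\,dz=\int\bG^{(\rho)}_1(y)\,\phi\big(e^{\rho^2B}(\z+\D_\rho y)\big)dy .
\]
By \eqref{appe} and dominated convergence, this tends to $\phi(\z)$ in $L^2(\Omega)$ as $\rho\to0$.
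This proves i).

For ii), take $\rho^2=\tau/4$. If $t=s+\rho^2t'$ with $t'\in[2,4]$, and
$z=e^{(t-s)B}(\z+\D_\rho y)$, then
\[
 \bG(t,z;s,\z)=\rho^{-Q}\bG^{(\rho)}_{t'}(y),\qquad
 \D_{1/\sqrt{t-s}}\big(z-e^{(t-s)B}\z\big)=\D_{1/\sqrt{t'}}\,e^{t'B}y .
\]
The norm of the last vector lies between $C^{-1}|y|$ and $C|y|$. Thus ii) and the final assertion of
the theorem follow from Propositions \ref{up} and \ref{low}. By continuity, the bounds hold at every
point. Lastly, iii) follows from ii) with
\[
 M=\sup_{j\ge0}\,(1+j)^{-2/\e}M_{2^{-j}(T-s)},
\]
because $E[M^\e]\le C\sum_j(1+j)^{-2}$.\qed

\subsection{Proof of Theorem \ref{t2}}
{\it Step 1: the coefficient.} For $j\ge0$ let
\[
 \eta_j=\tfrac12\big(\eta(2^{-j})\wedge1\big),\qquad \e_j=\Big(1+\sum_{i\le j}\eta_i^2\Big)^{-1/2},
 \qquad I_j=(4^{-j-1},4^{-j}] .
\]
Since \eqref{dini} fails, $\sum_j\eta_j^2=\infty$. Hence $\e_j\to0$ and, by the Abel-Dini theorem,
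$\sum_j\e_j^2\eta_j^2=\infty$. We set $\s_t=0$ for $t\notin(0,1]$ and
\[
 \s_t(v_1)=\begin{cases}\eta_j\sin(\e_j2^jv_1)&\text{for $t$ in the first half of $I_j$},\\
 \eta_j\cos(\e_j2^jv_1)&\text{for $t$ in the second half of $I_j$}.\end{cases}
\]
Then $|\s|\le\frac12$, so \eqref{cex} satisfies Assumptions \ref{A1} and \ref{A2}. By the monotonicity
of $\eta(r)$ and of $\eta(r)/r$, for $t\in I_j$ we have
\[
 |\s_t(v_1)-\s_t(v_1')|\le\eta(2^{-j})\big(1\wedge2^j|v_1-v_1'|\big)\le\eta(|v_1-v_1'|).
\]

{\it Step 2: the measure.} Let $\phi\ge0$ be bounded with compact support, and let
$u_t=S_{t,0}\phi$ and $m_t=\int u_t$. By Lemma \ref{grad}, we can test \eqref{cex} with polynomials.
Denote by a prime the derivative in $v_1$, and let $\xi\in\R$. We find that $m$ is a martingale and
\begin{equation}\label{mom}
 dm_t=-\Big(\int\s_t'u_t\Big)dW^1_t,\qquad
 E\int|v_1-\xi|^2u_t=\int\big(|v_1-\xi|^2+2t\big)\phi .
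\end{equation}
Fix $t\in(0,T]$. The map $\phi\mapsto\int S_{t,0}\phi$ is linear and positive, and its mean is
$\int\phi$. We apply the Riesz representation theorem on a countable dense family of test functions.
This gives a random Radon measure $\pi_t$ whose mean is Lebesgue measure. Both sides of \eqref{pi} are
contractions from $L^1(\R^N)$ to $L^1(\Omega)$. So \eqref{pi} holds for every bounded Borel $\phi$
with compact support.

{\it Step 3: loss of mass.} Fix $\z\in\R^N$ and let $\xi$ be its $v_1$-coordinate. Let $r=2^{-J}$ with
$r^2<t$, and let $\phi$ be the uniform probability density on $\z+\Bl_r$. We prove that
\begin{equation}\label{loss}
 m_t=\frac{\pi_t(\z+\Bl_r)}{|\Bl_r|}\longrightarrow0\quad\text{in probability, as }J\to\infty .
\end{equation}
For $\tau\in[r^2,t]$ we have $dm_\tau=m_\tau\beta_\tau\,dW^1_\tau$, where
$\beta_\tau=-m_\tau^{-1}\int\s'_\tau u_\tau$ if $m_\tau>0$ and $\beta_\tau=0$ otherwise. The process
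$\beta$ is bounded on this interval. We compare it with the deterministic function
$\gamma_\tau=-\s_\tau'(\xi)$. Let $\tilde P$ be the probability measure $m_t\,P$, and let $\tilde E$ be
its expectation. By \eqref{mom} and the Cauchy-Schwarz inequality,
\[
 \tilde E|\beta_\tau-\gamma_\tau|=E\big[m_\tau|\beta_\tau-\gamma_\tau|\big]
 \le\|\s''_\tau\|_\infty\,E\int|v_1-\xi|u_\tau\le\|\s''_\tau\|_\infty\sqrt{3\tau}.
\]
Set $X=\int_{r^2}^t\gamma_\tau\,dW^1_\tau$ and $V=\int_{r^2}^t\gamma_\tau^2\,d\tau$. Since
$\int_{I_j}\gamma_\tau^2\,d\tau=\frac38\e_j^2\eta_j^2$, as $J\to\infty$ we have
\[
 V=\frac38\sum_{j<J}\e_j^2\eta_j^2+O(1)\to\infty,\qquad
 \tilde E\int_{r^2}^t|\gamma_\tau(\beta_\tau-\gamma_\tau)|\,d\tau\le C\sum_{j<J}\e_j^3\eta_j^2=o(V).
\]
Under $P$, $X$ is a centered Gaussian variable with variance $V$. By Girsanov's theorem, the same is
true under $\tilde P$ of $X-V-\int_{r^2}^t\gamma_\tau(\beta_\tau-\gamma_\tau)d\tau$. Therefore
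$P(X>V/2)\to0$ and $\tilde P(X\le V/2)\to0$. By the Cauchy-Schwarz inequality,
\[
 E\big[\sqrt{m_t}\big]\le P(X>V/2)^{1/2}+\tilde P(X\le V/2)^{1/2}\longrightarrow0,
\]
which proves \eqref{loss}.

{\it Step 4: conclusion.} By the Lebesgue differentiation theorem, for almost every $(\omega,\z)$ the
ratio in \eqref{loss} converges to the density of the absolutely continuous part of $\pi_t$. By
\eqref{loss} this density vanishes almost everywhere, so $\pi_t$ is almost surely singular.

Suppose that $S_{t,0}\phi=\int\bG(\cdot,\z)\phi(\z)d\z$ for all $\phi\in C_c(\R^N)$, with a jointly
measurable random kernel $\bG$. Then $\bG\ge0$ almost everywhere, because $S_{t,0}$ preserves
positivity. By Tonelli's theorem, $\pi_t$ would have the density $\int\bG(z,\cdot)\,dz$. Being also
singular, $\pi_t$ would vanish. This is impossible, since its mean is Lebesgue measure.\qed

\end{document}
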